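\documentclass{amsart}
\usepackage{amssymb}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\O{\mathcal{O}}
\def\S{\mathcal{S}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{A Converse Theorem for Differences of Zeta Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Once an elementary trend is removed, the finite differences of the values of the
Riemann zeta function at the integers decay like $e^{-2\sqrt{\pi n}}$.
We show that this behaviour identifies the zeta function.
If the differences of a Beurling zeta function of density~$A$ decay at least like
$e^{-(1+o(1))\sqrt{2\pi An}}$, then its generalized integers are the ordinary integers
prime to $1$, $2$, $3$ or~$6$. Neither a functional equation nor an analytic continuation
is assumed. The proof combines a Laguerre expansion with a rigidity property of
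sequences that have a spectral gap.
\end{abstract}

\keywords{Riemann zeta function, finite differences, converse theorem,
Beurling primes, spectral gap, Laguerre series}

\maketitle

\section*{Introduction}

For a Dirichlet series $F(s)$ that converges absolutely at $s=2$, consider the differences
\begin{equation}\label{deldef}
\delta_n(F)=\sum_{k=2}^n\binom nk(-1)^kF(k).
\end{equation}
Flajolet and Vepstas~\cite{FlVe08} proved that, with $H_n$ a harmonic number,
\[
\delta_n(\zeta)=nH_{n-1}+(\gamma-1)n+\tfrac12+\O\bigl(n^{1/4}e^{-2\sqrt{\pi n}}\bigr),
\]
and they determined the oscillating main term of the remainder. We study the inverse problem.
Say that $F$ has \emph{density}~$A$ and \emph{rate} $\kappa>0$ if, for some constants $B$ and~$C$,
\begin{equation}\label{rate}
\delta_n(F)=A\,nH_{n-1}+Bn+C+b_n,\qquad
\limsup_{n\to\infty}\frac{\log|b_n|}{\sqrt n}=-\kappa .
\end{equation}
The constants are then unique. The zeta function has density~$1$ and rate $2\sqrt\pi$.

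Our main result (Theorem~\ref{main-thm} in Section~\ref{beur-sec}) concerns the Euler products
$\prod(1-p^{-s})^{-1}$ taken over an arbitrary sequence of real numbers $p>1$.
\emph{Exactly four of them satisfy $\kappa\ge\sqrt{2\pi A}$, namely}
\begin{equation}\label{four}
\zeta(s),\qquad(1-2^{-s})\zeta(s),\qquad(1-3^{-s})\zeta(s),\qquad(1-2^{-s})(1-3^{-s})\zeta(s).
\end{equation}
The inequality is strict for the first two only.

A \emph{first} reason for asking the question is to learn how special the estimate of~\cite{FlVe08} is.
It turns out to be extremal. No series $\sum\lambda_j^{-s}$ of density~$A$ has a rate above
$2\sqrt{\pi A}$ (Theorem~\ref{rigid-thm}), and no ordinary Dirichlet series of nonzero density has
a rate above $2\sqrt\pi$ (Theorem~\ref{ord-thm}).

A \emph{second} reason is Hamburger's theorem~\cite{Hamburger21}, which recognizes $\zeta(s)$ by its
functional equation. Kahane and Mandelbrojt~\cite{KaMa58} treated general frequencies, and
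Hilberdink and Lapidus~\cite{HiLa06} took up functional equations for Beurling's generalized
primes~\cite{Beurling37}. The characterizations closest to ours are those of Lagarias~\cite{Lagarias99}
and Hilberdink~\cite{Hilberdink12}. The former classifies the uniformly spaced (Delone) Beurling systems
that are contained in the ordinary integers. The latter classifies the systems whose counting
function is a linear function plus a periodic one. Here integrality and periodicity are conclusions,
and the hypothesis involves only the numbers $F(2),F(3),\ldots$

A \emph{third} reason comes from Li's criterion~\cite{Li97}. The differences of $(1-2^{-s})\zeta(s)$
govern the trend of the Li coefficients~\cite{BoLa99,Coffey05}, and this function is the only
Beurling zeta function besides $\zeta(s)$ that attains the extremal rate.

The natural goal is a classification for every positive rate. We fall short of it:
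we reach it only when the generalized primes are rational integers (Theorem~\ref{int-thm}).
Nothing below gives new information on the Riemann hypothesis.

\smallskip

Two ingredients of the proof have precedents. That a Laguerre series converges inside a parabola
is classical~\cite{Szego75}. That suppressing half of the Fourier modes of a one-dimensional
configuration forces it to crystallize was found, for finite periodic configurations, by Fan, Percus,
Stillinger and Stillinger~\cite{FPSS91}. We prove the forms that we need.

Section~\ref{gf-sec} sets up generating functions, and Section~\ref{ex-sec} lists examples.
Section~\ref{lag-sec} converts the decay of differences into a spectral gap, whose consequences
are drawn in Section~\ref{rigid-sec}. Euler products are classified in Section~\ref{beur-sec},
and ordinary Dirichlet series are treated in Section~\ref{ord-sec}.
Section~\ref{concl-sec} describes what remains open.

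\section{Differences of a Dirichlet series}\label{gf-sec}

Throughout, we consider series
\[
F(s)=\sum_{j\ge1}a_j\lambda_j^{-s},\qquad
1\le\lambda_1\le\lambda_2\le\cdots,\quad\lambda_j\to\infty,\quad
\sum_j|a_j|\lambda_j^{-2}<\infty .
\]
Two auxiliary functions are attached to~$F$, for $\Re(t)>0$ and $w>0$:
\[
\Theta(t)=\sum_ja_je^{-\lambda_jt},\qquad
\Psi(w)=\sum_ja_j\left(\frac1{\lambda_j}-\frac1{\lambda_j+w}\right).
\]
They are related by
\begin{equation}\label{laplace}
\Psi'(w)=\int_0^\infty t\,\Theta(t)e^{-wt}\,dt .
\end{equation}
By the binomial theorem,
\[
\delta_n(F)=\sum_ja_j\left[\left(1-\frac1{\lambda_j}\right)^n-1+\frac n{\lambda_j}\right],
\]
where the bracket lies between $0$ and $\binom n2\lambda_j^{-2}$.
Set $z=w/(1+w)$. Summing geometric series gives
\[
\sum_{n\ge1}\delta_n(F)z^n=w(1+w)\Psi(w),
\]
as in~\cite{FlVe08}, where $\Psi$ is a digamma function. The elementary terms of~\eqref{rate} satisfy
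\[
\sum_{n\ge1}z^n=w,\qquad\sum_{n\ge1}nz^n=w(1+w),
\]
\[
\sum_{n\ge1}nH_{n-1}z^n=w(1+w)\bigl(1+\log(1+w)\bigr)-w .
\]
Hence, if \eqref{rate} holds,
\begin{equation}\label{psiexp}
\Psi(w)=A\log(1+w)+A+B+\frac{C-A}{1+w}+\sum_{n\ge1}b_n\frac{w^{n-1}}{(1+w)^{n+1}} .
\end{equation}

\section{Examples}\label{ex-sec}

We use one result of Flajolet and Vepstas~\cite[Th.~2]{FlVe08}.
\emph{For integers $1\le m\le k$, the series $\sum_{\ell\ge0}(k\ell+m)^{-s}$ satisfies the
decomposition in~\eqref{rate} with $A=1/k$ and $b_n=\O(n^{1/4}e^{-2\sqrt{\pi n/k}})$.}

For squarefree~$q$, let
\[
\zeta_q(s)=\sum_{\gcd(\ell,q)=1}\ell^{-s}=\zeta(s)\prod_{p\mid q}(1-p^{-s}).
\]
This series has density $\varphi(q)/q$ and rate at least $2\sqrt{\pi/q}$.
Its theta function is $\sum_{d\mid q}\mu(d)/(e^{dt}-1)$, which has a pole at $t=2\pi i/q$.
Lemma~\ref{cont-lem} below then shows that the rate is no larger, so that
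\begin{equation}\label{zetaq}
A=\frac{\varphi(q)}q,\qquad\kappa=2\sqrt{\frac\pi q},\qquad
\frac{\kappa^2}{2\pi A}=\frac2{\varphi(q)} .
\end{equation}
The last ratio is $2$ for $q=1,2$, it is $1$ for $q=3,6$, and it is less than~$1$ otherwise.

A second family has no Euler product. For an integer $k\ge1$, the series
$(k^{-s}+(k+1)^{-s})\zeta(s)$ has
\begin{equation}\label{twoap}
A=\frac1k+\frac1{k+1},\qquad\kappa\ge2\sqrt{\frac\pi{k+1}},\qquad
\frac{\kappa^2}{2\pi A}\ge\frac{2k}{2k+1}.
\end{equation}
It will show that the threshold in Theorem~\ref{rigid-thm} is sharp.

\section{The Laguerre representation}\label{lag-sec}

The differences of~$F$ are, in essence, the Laguerre coefficients of its theta function.
We begin with a bound on the Laguerre polynomials~$L_n$.

\begin{lemma}\label{lag-lem}
Let $t\in\C$ and $\eta=|\Im\sqrt t|$. For $n\ge\max(1,4\eta^2)$,
\[
|L_n(t)|\le|e^t|\exp\bigl(2\eta\sqrt n+\eta+2\eta^2\bigr).
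\]
\end{lemma}

\begin{proof}
We use the classical representation~\cite[Th.~5.4]{Szego75}
\[
L_n(t)=\frac{e^t}{n!}\int_0^\infty e^{-u}u^nJ_0(2\sqrt{tu})\,du,
\]
which holds for complex~$t$ by analytic continuation.
Since $|J_0(x)|\le e^{|\Im x|}$ and $2\sqrt u\le\sqrt n+u/\sqrt n$, we get
\[
|L_n(t)|\le|e^t|\,e^{\eta\sqrt n}\left(1-\frac\eta{\sqrt n}\right)^{-n-1}.
\]
Now apply $-\log(1-x)\le x+x^2$, valid for $0\le x\le\frac12$.
\end{proof}

From now on, $c$ is a real number with $0<c\le\kappa$, and
\begin{equation}\label{gdef}
g=\frac{c^2}{4\pi}.
\end{equation}

\begin{lemma}\label{cont-lem}
If $F$ has density~$A$ and rate at least~$c$, then
\begin{equation}\label{lagexp}
\Theta(t)=e^{-t}\Bigl[\frac At+A-C+\sum_{n\ge1}b_n\bigl(L_n(t)-L_{n-1}(t)\bigr)\Bigr],\qquad t>0 .
\end{equation}
The function $\Theta(t)-A/t$ extends holomorphically to the region $|\Im\sqrt t|<c/2$.
This region contains the points $t=2\pi i\xi$ with $-g<\xi<g$.
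\end{lemma}

\begin{proof}
The Laplace transform of $e^{-t}L_n(t)$ is $w^n/(1+w)^{n+1}$.
That of $e^{-t}(L_{n-1}(t)-L_n(t))$ is therefore $w^{n-1}/(1+w)^{n+1}$.
Differentiating~\eqref{psiexp} shows that $\Psi'$ is the Laplace transform of $t$ times the right
side of~\eqref{lagexp}. The termwise integration is legitimate, because $\sum|b_n|$ converges and
$|L_n(t)|\le e^t$ for $t\ge0$. Comparison with~\eqref{laplace} gives~\eqref{lagexp}.

By Lemma~\ref{lag-lem}, the series in~\eqref{lagexp} converges locally uniformly where
$|\Im\sqrt t|<c/2$. This region is the interior of a parabola. It is convex, so the identity
persists on its intersection with $\Re(t)>0$. Finally, $|\Im\sqrt t|=\sqrt{\pi|\xi|}$ when $t=2\pi i\xi$.
\end{proof}

Let $\S_g$ be the space of functions
\[
\phi(y)=\int\widehat\phi(\xi)e^{2\pi i\xi y}\,d\xi,
\]
where $\widehat\phi$ is smooth with compact support in $(-g,g)$. It is invariant under translation.
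The next lemma says that, tested against~$\S_g$, the frequencies $\lambda_j$ look uniformly spread.

\begin{lemma}\label{gap-lem}
If $F$ has density~$A$ and rate at least~$c$, then for every $\phi\in\S_g$,
\[
\lim_{x\to+\infty}\sum_ja_j\phi(\lambda_j-x)=A\int_\R\phi(y)\,dy .
\]
\end{lemma}

\begin{proof}
Put $R(t)=\Theta(t)-A/t$. For $\epsilon>0$,
\begin{align*}
\sum_ja_je^{-\epsilon\lambda_j}\phi(\lambda_j-x)
&=\int\widehat\phi(\xi)e^{-2\pi i\xi x}\,\Theta(\epsilon-2\pi i\xi)\,d\xi\\
&=A\int_0^\infty e^{-\epsilon y}\phi(y-x)\,dy
+\int\widehat\phi(\xi)e^{-2\pi i\xi x}R(\epsilon-2\pi i\xi)\,d\xi .
\end{align*}
We may let $\epsilon\to0$. On the left this is allowed by the rapid decay of~$\phi$, and on the right
by Lemma~\ref{cont-lem}. The last integral then tends to~$0$ as $x\to+\infty$, by the
Riemann--Lebesgue lemma.
\end{proof}

\section{Rigidity of fast decaying differences}\label{rigid-sec}

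In this section and the next, all $a_j$ equal~$1$, and repetitions among the $\lambda_j$ are allowed.
Assume that $F$ has density~$A$ and rate at least~$c$.

Choose a nonnegative $\phi\in\S_g$ with $\phi\ge1$ on $[0,1]$. A dilate of the squared modulus of
a suitable element of $\S_{g/2}$ will do. Lemma~\ref{gap-lem} has three consequences.
\begin{itemize}
\item[$(i)$] There is an integer $M$ such that each interval $[x,x+1]$ contains at most $M$ of the $\lambda_j$.
\item[$(ii)$] The density $A$ is positive, as one sees by taking $x=\lambda_j$.
\item[$(iii)$] The gaps $\lambda_{j+1}-\lambda_j$ are bounded. Otherwise, by~$(i)$, the sum in
Lemma~\ref{gap-lem} would tend to~$0$ along the midpoints of the large gaps, contrary to~$(ii)$.
\end{itemize}
By~$(iii)$, any sequence of indices $j\to\infty$ has a subsequence along which all the limits
\[
y_k=\lim(\lambda_{j+k}-\lambda_j),\qquad k\in\Z,
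\]
exist. We call $(y_k)$ a \emph{local limit}. It is nondecreasing, with $y_0=0$ and $y_{k+M}-y_k\ge1$.
Lemma~\ref{gap-lem} and dominated convergence give the exact identity
\begin{equation}\label{exact}
\sum_{k\in\Z}\phi(y_k)=A\int_\R\phi(y)\,dy,\qquad\phi\in\S_g .
\end{equation}

\begin{lemma}\label{cryst-lem}
Let $(y_k)$ be a local limit. If $g\ge A/2$, then $y_{k+2}=y_k+2/A$ for all~$k$.
If $g>A/2$, then $y_{k+1}=y_k+1/A$ for all~$k$.
\end{lemma}

\begin{proof}
Replacing $y_k$ by $Ay_k$ and $g$ by $g/A$, we may assume that $A=1$ and $g\ge\frac12$.
We identify the $y_k$ as the zeros of a trigonometric polynomial. Start from the canonical product
\[
\Phi(z)=z^m\prod_{y_k\ne0}\left(1-\frac z{y_k}\right)e^{z/y_k},
\]
where $m$ is the number of $y_k$ equal to~$0$. Write $z=x+iv$ and $P_v(x)=v/(x^2+v^2)$. For $v>0$,
\begin{equation}\label{imlog}
\Im\frac{\Phi'(z)}{\Phi(z)}=-\sum_kP_v(x-y_k).
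\end{equation}

Fix $g'$ with $0<g'<\min(g,1)$. Take $\phi\in\S_g$ such that $\widehat\phi$ is real, even, and equal
to~$1$ on $[-g',g']$. By~\eqref{exact}, $\sum_k\phi(x-y_k)=1$ for all real~$x$. Consequently
\[
\sum_k(P_v*\phi)(x-y_k)=\int_\R P_v(u)\,du=\pi .
\]
For $v>0$ define
\[
K(z)=-2\pi i\int_0^\infty\bigl(1-\widehat\phi(\xi)\bigr)e^{2\pi i\xi z}\,d\xi .
\]
The Fourier transform of $P_v$ is $\pi e^{-2\pi|\xi|v}$, so that $(P_v-P_v*\phi)(x)=-\Im K(z)$.
Two integrations by parts give $K(z)=\O(|z|^{-2}e^{-2\pi g'v})$.
Thus $\rho(z)=\sum_kK(z-y_k)$ is holomorphic for $v>0$, and
$\rho(z)=\O(e^{-2\pi g'v})$ uniformly for $v\ge1$. Equation~\eqref{imlog} now reads
\[
\Im\frac{\Phi'(z)}{\Phi(z)}=-\pi+\Im\rho(z).
\]
Hence the holomorphic function $\Phi'/\Phi+i\pi-\rho$ is a real constant.

Multiply $\Phi$ by a factor $e^{az+b}$ with suitable real $a,b$, and integrate along vertical lines.
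We obtain, for some real~$\beta$,
\begin{equation}\label{phiasy}
\Phi(z)=e^{-i(\pi z+\beta)}\bigl(1+\O(e^{-2\pi g'v})\bigr),\qquad v\ge1 .
\end{equation}
The normalization and the value of $e^{i\beta}$ are determined by the behaviour as $v\to+\infty$,
so they do not depend on~$g'$. The function $\Phi$ is real on the real axis. The product formula shows
that $|\Phi(x+iv)|$ increases with~$|v|$, so $\Phi$ is bounded on the strip $|v|\le1$.

Consider the real entire function $h(z)=2\cos(\pi z+\beta)-\Phi(z)$. It is bounded for $|v|\le1$.
By~\eqref{phiasy} and conjugation,
\[
h(z)=\O\bigl(e^{\pi(1-2g')|v|}\bigr),\qquad|v|\ge1 .
\]
If $g>\frac12$, take $g'>\frac12$. Liouville's theorem gives $h=0$, and the $y_k$ are the zeros of
$\cos(\pi z+\beta)$.

If $g=\frac12$, Bernstein's inequality gives $\sup_\R|h'|\le\pi(1-2g')\sup_\R|h|$ for every $g'<\frac12$.
So $h$ is a real constant, and $|h|\le2$ because $\Phi$ has a real zero.
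The function $2\cos(\pi z+\beta)-h$ has period~$2$ and two zeros per period, counted with
multiplicity. Hence $y_{k+2}=y_k+2$.
\end{proof}

By~\eqref{gdef}, the condition $g\ge A/2$ means $c\ge\sqrt{2\pi A}$. We have arrived at the following statement.

\begin{theorem}\label{rigid-thm}
Let $F(s)=\sum_j\lambda_j^{-s}$ have density~$A$ and rate $\kappa>0$. Then $A>0$ and
\[
\kappa\le2\sqrt{\pi A}.
\]
If $\kappa\ge\sqrt{2\pi A}$, then $\lambda_{j+2}-\lambda_j\to2/A$.
If $\kappa>\sqrt{2\pi A}$, then $\lambda_{j+1}-\lambda_j\to1/A$.
\end{theorem}

\begin{proof}
The two limits follow from Lemma~\ref{cryst-lem}, since every sequence of indices has a subsequence
that defines a local limit. Suppose that $\kappa>2\sqrt{\pi A}$. We may then take $g>A$, and
$y_k=k/A$ is a local limit. Poisson summation gives $\sum_k\phi(k/A)=A\sum_k\widehat\phi(kA)$.
This contradicts~\eqref{exact} when $\widehat\phi(A)=1$ and $\widehat\phi$ is supported near~$A$.
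\end{proof}

All three assertions are sharp. The zeta function attains the upper bound.
The function $\zeta_3$ has $\kappa=\sqrt{2\pi A}$, and its gaps alternate between $1$ and~$2$.
In~\eqref{twoap} the lower bound for $\kappa^2/(2\pi A)$ tends to~$1$, yet the integers
$\lambda_{j+2}-\lambda_j$ cannot converge to $2/A=2k(k+1)/(2k+1)$.

\section{Generalized primes}\label{beur-sec}

A \emph{Beurling system} is an infinite sequence $1<p_1\le p_2\le\cdots$ of real numbers, the
generalized primes. We assume that $\sum p_i^{-2}<\infty$. The generalized integers $\lambda_j$
are the finite products of the~$p_i$, including~$1$, each repeated as often as it arises.
The zeta function of the system is
\[
F(s)=\prod_i(1-p_i^{-s})^{-1}=\sum_j\lambda_j^{-s}.
\]
We write $\Lambda$ for the set of values of the $\lambda_j$. It is closed under multiplication.

We first treat systems of rational integers, for which any positive rate suffices.
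The generalized primes are allowed to be composite or repeated. The conclusion is that of
Hilberdink~\cite{Hilberdink12}, and the arithmetic steps are in the spirit of~\cite{Lagarias99}.

\begin{theorem}\label{int-thm}
If all the $p_i$ are rational integers and $F$ has a positive rate, then $F=\zeta_q$ for some squarefree~$q$.
\end{theorem}

\begin{proof}
Suppose that some $\ell\in\Lambda$ has two different factorizations. Then $\ell^k$ has at least $k+1$,
which contradicts property~$(i)$ of Section~\ref{rigid-sec} for large~$k$.
So factorization in $\Lambda$ is unique, and $\Theta(t)=\sum_{\ell\in\Lambda}z^\ell$ with $z=e^{-t}$.

By Lemma~\ref{cont-lem}, this power series continues across an arc of the unit circle.
A theorem of Szeg\H{o}~\cite{Szego22} states: \emph{if the coefficients of a power series take finitely
many values, and the unit circle is not a natural boundary, then the coefficients are eventually periodic.}
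There are thus $Q$ and $\ell_0$ such that, for $\ell\ge\ell_0$, membership in~$\Lambda$ depends only on
$\ell$ modulo~$Q$.

We shall use the following consequence of unique factorization:
\begin{equation}\label{closure}
\text{if $x_k=xr^k\in\Lambda$ for all $k\ge0$, then $r\in\Lambda$.}
\end{equation}
To see it, let $e(\cdot)$ be the exponent of a given generalized prime. The relation $x_0^{k-1}x_k=x_1^k$ gives
\[
e(x_k)=e(x_0)+k\bigl(e(x_1)-e(x_0)\bigr).
\]
This is nonnegative for all~$k$, so $e(x_1)\ge e(x_0)$. Hence $r=x_1/x_0$ is a product of generalized primes.

\emph{Every positive integer $r\equiv1\pmod Q$ lies in~$\Lambda$.}
Take $x\in\Lambda$ with $x\ge\ell_0$. Periodicity gives $xr^k\in\Lambda$ for all~$k$, and~\eqref{closure} applies.

\emph{Every rational prime $r\nmid Q$ lies in~$\Lambda$.}
By Dirichlet's theorem there are rational primes $r'\equiv r$ and $u\equiv u'\equiv r^{-1}$ modulo~$Q$,
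with $r,r',u,u'$ distinct. The four factors in
\[
(ru)(r'u')=(ru')(r'u)
\]
belong to~$\Lambda$ by the previous step. If $r\notin\Lambda$, then $ru$ has no proper factorization
in~$\Lambda$ and is a generalized prime. It must then divide $ru'$ or $r'u$, which is impossible.

\emph{Every rational prime $r\mid Q$ that divides an element of~$\Lambda$ lies in~$\Lambda$.}
Let $r^f$ be the exact power of~$r$ in~$Q$. A suitable power $x$ of that element satisfies $r^f\mid x$
and $x\ge\ell_0$. Choose a positive integer~$w$ with $w\equiv1\pmod{r^f}$ and $w\equiv r\pmod{Q/r^f}$.
It is prime to~$Q$, so $w\in\Lambda$ by the previous step. Now $xr^k\equiv xw^k\pmod Q$.
Hence $xr^k\in\Lambda$ for all~$k$, and~\eqref{closure} applies again.

Let $q$ be the product of the prime factors of~$Q$ that divide no element of~$\Lambda$.
We have shown that $\Lambda$ is the set of positive integers prime to~$q$, each occurring once.
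\end{proof}

We can now allow arbitrary real generalized primes.

\begin{theorem}\label{main-thm}
Let $F$ be the zeta function of a Beurling system. The following are equivalent:
\begin{itemize}
\item[$(a)$] $F$ has a density~$A$ and a positive rate $\kappa\ge\sqrt{2\pi A}$;
\item[$(b)$] $F$ is one of the four functions in~\eqref{four}.
\end{itemize}
The inequality in~$(a)$ is strict only for $\zeta(s)$ and $(1-2^{-s})\zeta(s)$, which both have $\kappa=2\sqrt{\pi A}$.
\end{theorem}

\begin{proof}
By~\eqref{zetaq}, $(b)$ implies $(a)$, and the last assertion holds for the four functions.

Assume~$(a)$. Put $T=2/A$ and fix $m\in\Lambda$. For each~$j$, choose an index $j'$ with $\lambda_{j'}=m\lambda_j$.
Pass to a subsequence along which the indices $j'$ define a local limit $(y_i)$.
By Lemma~\ref{cryst-lem},
\begin{equation}\label{cosets}
\{y_i:i\in\Z\}=T\Z\cup(y_1+T\Z).
\end{equation}
Fix $k\ge0$. By Theorem~\ref{rigid-thm},
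\[
m\lambda_{j+2k}-\lambda_{j'}=m(\lambda_{j+2k}-\lambda_j)\longrightarrow kmT .
\]
The number $m\lambda_{j+2k}$ belongs to~$\Lambda$, so it equals $\lambda_{j'+i}$ for some~$i$.
This $i$ stays bounded, by property~$(i)$ of Section~\ref{rigid-sec}. Hence $kmT$ is one of the~$y_i$.

It follows from~\eqref{cosets} that the multiples $km$ take at most two values modulo~$1$. Thus $2m\in\Z$.
The same holds for every power of~$m$, which forces $m\in\Z$.
All generalized primes are therefore rational integers, and Theorem~\ref{int-thm} gives $F=\zeta_q$
with $q$ squarefree. By~\eqref{zetaq}, condition~$(a)$ says that $\varphi(q)\le2$, that is, $q\in\{1,2,3,6\}$.
\end{proof}

\begin{corollary}
The Riemann zeta function is the only Beurling zeta function for which
\[
\sum_{k=2}^n\binom nk(-1)^kF(k)=nH_{n-1}+Bn+C+\O\bigl(e^{-\sqrt{2\pi n}}\bigr)
\]
holds with some constants $B$ and~$C$.
\end{corollary}

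\begin{proof}
Theorem~\ref{main-thm} applies with $A=1$. The other three functions in~\eqref{four} have densities
$\frac12$, $\frac23$ and~$\frac13$.
\end{proof}

\section{Ordinary Dirichlet series}\label{ord-sec}

When the frequencies are the positive integers, the coefficients may be arbitrary complex numbers.
The periodicity of $\Theta$ then takes the place of Lemma~\ref{cryst-lem}.

\begin{theorem}\label{ord-thm}
Let $F(s)=\sum_{\ell\ge1}a_\ell\ell^{-s}$ have density~$A$ and rate~$\kappa$.
If $A\ne0$, then $\kappa\le2\sqrt\pi$. If $\kappa>\sqrt{2\pi}$, then
$a_\ell=A+\O(e^{-\epsilon\ell})$ for some $\epsilon>0$.
\end{theorem}

\begin{proof}
The function $\Theta$ has period $2\pi i$. If $A\ne0$, Lemma~\ref{cont-lem} shows that it is unbounded
as $t\to0^+$. It is then unbounded near $2\pi i$ as well, and the same lemma gives $\kappa\le2\sqrt\pi$.

If $\kappa>\sqrt{2\pi}$, we may take $g>\frac12$. Then $\Theta(t)-A/(e^t-1)$ is holomorphic near the
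whole segment $[-\pi i,\pi i]$. In the variable $z=e^{-t}$, this function is $\sum(a_\ell-A)z^\ell$.
The series has no singularity on the unit circle, so its radius of convergence exceeds~$1$.
\end{proof}

In particular, a series with integer coefficients and rate above $\sqrt{2\pi}$ is an integer multiple
of $\zeta(s)$ plus a Dirichlet polynomial. The example $(1-2^{-s})\zeta(s)$, whose rate is exactly
$\sqrt{2\pi}$, shows that the threshold cannot be lowered.

\section{Perspective}\label{concl-sec}

The proof that $(a)$ implies $(b)$ in Theorem~\ref{main-thm} uses the differences only through the
conclusion of Lemma~\ref{cont-lem}. It therefore applies to any Beurling system for which
$\Theta(t)-A/t$ continues across the segment $\{2\pi i\xi:|\xi|<g\}$ with $g\ge A/2$.

For shorter segments, irrational primes do occur. Replacing the prime~$2$ by~$\sqrt2$ gives
\[
F(s)=(1+2^{-s/2})\zeta(s),\qquad
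\Theta(t)=\frac1{e^t-1}+\frac1{e^{\sqrt2\,t}-1}.
\]
Here $A=1+1/\sqrt2$ and $g=1/\sqrt2=(\sqrt2-1)A$. So in this form of the theorem the constant $\frac12$
cannot be replaced by $\sqrt2-1$.

We conjecture that such examples are the only ones: \emph{a Beurling system of positive rate arises
from the rational primes by deleting finitely many of them and replacing finitely many others, $p$,
by roots $p^{1/m}$.} The obstacle can be seen in the proof of Lemma~\ref{cryst-lem}.
For $g<A/2$, the local limits are still the zero sets of functions $2\cos(\pi Az+\beta)-h(z)$.
But $h$ is then only known to have exponential type at most $\pi(A-2g)$, and we have not been able to
derive its almost periodicity from the multiplicative structure of~$\Lambda$.

Two other themes of~\cite{FlVe08} are untouched by our method. One is the bound
$\O(n^{1/2+\epsilon})$ for the differences of $1/\zeta(s)$, which is equivalent to the Riemann hypothesis.
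A first zero-free half-plane, $\Re(s)>\frac78$, was recently announced in~\cite{OpenAI26a}.
The other is the arithmetic of the near-identities between zeta values and Euler's constant.
The algebraic independence of $\pi,\zeta(3),\zeta(5),\ldots$ was announced in~\cite{OpenAI26b},
while the irrationality of~$\gamma$ remains open~\cite{FrBe26}.

\end{document}
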